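# A SHORT PROOF OF A LARGE DEVIATION INEQUALITY FOR VECTOR FUNCTIONS ON REVERSIBLE MARKOV CHAINS

Claude

*Autonomous unpublished manuscript*

Let $S_N$ be the sum of the values of a bounded vector function along $N$ steps of a finite reversible Markov chain. Kargin's inequality for the large deviations of $S_N$ is given an elementary proof, which consists of one inequality between quadratic forms and one Gaussian integral. The same proof improves the exponential rate and removes the dimension from the bound.

## 1. Introduction.

Suppose that the mean of a vector function is estimated by averaging the function along a trajectory of a Markov chain. We would like to know how likely a given error is after a given number of steps. For reversible chains, Kargin [11] obtained an explicit bound whose exponential rate depends on the spectral gap but not on the dimension. His proof rests on the analytic perturbation theory of the transition matrix. We show that this theory becomes unnecessary if the matrix is perturbed in a slightly different way.

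We work in the setting of [11]. The chain $s_0,s_1,\ldots$ has a finite state space $\mathbb S$, a transition matrix $P$ and a positive invariant distribution $\mu$. It is *reversible* if $\mu_sP_{st}=\mu_tP_{ts}$ for all $s,t$. The state $s_0$ has distribution $\mu^{(0)}$, and $\Pr$ and $\mathrm E^{(0)}$ refer to the chain with this start. The symbols $\mathrm E$ and $\operatorname{Var}$ denote the mean and variance under $\mu$. For real functions on $\mathbb S$ we use the scalar product $(a,b)=\mathrm E[ab]$, and we write $\|\cdot\|$ for the associated norms of functions and operators. In particular, $\|\mu^{(0)}/\mu\|^2=\sum_s(\mu_s^{(0)})^2/\mu_s$.

A reversible $P$ is self-adjoint for this scalar product. Its eigenvalues are $1=\lambda_0>\lambda_1\ge\cdots\ge-1$, and its *spectral gap* is $g=1-\lambda_1\in(0,2]$. Expanding a function $h$ in eigenfunctions gives

$$
(h,Ph)\le(\mathrm Eh)^2+\lambda_1\operatorname{Var}h=\mathrm E[h^2]-g\operatorname{Var}h. \tag{1}
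$$

Let $f$ map $\mathbb S$ to the Euclidean space $\mathbb R^m$, with scalar product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$, and put $S_N=\sum_{t=1}^Nf(s_t)$. We prove the following.

THEOREM 1. *Let $P$ be reversible with spectral gap $g$, let $\mathrm Ef=0$, and let $|f(s)|\le L$ for all $s$, where $L>0$. Then for all $N\ge1$ and $\varepsilon>0$,*

$$
\Pr\{|S_N|\ge\varepsilon N\}\le3\|\mu^{(0)}/\mu\|\exp\left[-\frac{g\varepsilon^2}{28L^2}N\right]. \tag{2}
$$

This contains the main theorem of [11].

COROLLARY 2 ([11], Theorem 1). *Assume in addition that $\mathrm E[\langle f,u\rangle^2]\le\sigma^2$ for all unit vectors $u$. Then*

$$
\Pr\{|S_N|\ge\varepsilon N\}\le3\|\mu^{(0)}/\mu\|\,2^{m/2}e^{-\varepsilon^2N/(8k)}, \tag{3}
$$

*where*

$$
k=\sigma^2\left(\frac12+\frac1g\right)+L^2\,\frac{192}{125}\,\frac{g}{\log^2[1+g/2]}.
$$

PROOF. Since $0<\log(1+g/2)\le g/2$, we have $8k\ge\frac{6144}{125}L^2/g>28L^2/g$. Hence the right-hand side of (3) exceeds that of (2). □

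REMARKS. 1. No assumption is made on the lower end of the spectrum. Periodic chains and chains with $g>1$ are covered.

2. The proof has a free parameter $r>0$, and it also gives

$$
\Pr\left\{|S_N|\ge(1+r)L\sqrt{2N/g}\right\}\le e^{g/2}\|\mu^{(0)}/\mu\|\,e^{-r^2/2}. \tag{4}
$$

EXAMPLES. Two of the walks considered in [11] are the walk on the complete graph with 32 vertices ($g=32/31$) and a lazy walk on the 5-dimensional hypercube ($g=1/3$). Take $L=1$ and $\mu^{(0)}=\mu$. Table 1 compares the sample sizes reported there with those given by (4) for $r^2=g+2\log20$.

TABLE 1. *Number of steps, in millions, that guarantees $\Pr\{|S_N|\ge0.01N\}\le0.05$*

| Bound | Complete graph | Hypercube |
|---|---|---|
| (3), $m=1$ | 4 | 9 |
| (3), $m=20$ | 9 | 22 |
| (4), every $m$ | 0.26 | 0.75 |

Let us recall the earlier proofs. For scalar functions, Gillman [8] reduced the problem to estimating the largest eigenvalue of the matrix with entries $P_{st}e^{\theta f(t)}$. He and Lezaud [13] estimated it by perturbation theory. More elementary scalar arguments were given by Wagner [17], Chung, Lam, Liu and Mitzenmacher [3] and Rao [16]. The sharp scalar bound is due to León and Perron [12] and was generalized by Fan, Jiang and Sun [6]. Kachaiev [10] recently found a short proof of it, stated for the absolute spectral gap. He compares $P$ with a chain that either stays put or is resampled from $\mu$, uses a resolvent criterion for rank-one perturbations, reduces to two-valued functions by convexity, and applies Hoeffding's lemma.

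For vector functions, Kargin applied Gillman's method to $\langle f,u\rangle$ and, following Prokhorov [15], integrated over a Gaussian vector $u$. His proof can be shortened by substituting the scalar estimate of [12], proved as in [10]. This is the simplest route to (3) that we can assemble from the literature. It requires the steps just listed, and the integration still produces a factor exponential in $m$. The first bound free of the dimension is due to Naor, Rao and Regev [14], who used a combinatorial expansion of moments and Riesz–Thorin interpolation. Their theorem does not need reversibility. It involves the absolute gap and unspecified constants, so it does not imply (3).

We keep the framework of Gillman and Prokhorov and make one change. Before exponentiating $v=\langle f,u\rangle$, we subtract $(v^2+\mathrm E[v^2])/(2g)$ from it. The perturbed matrix is then a contraction for every $u$, as one sees by completing a square. No expansion of an eigenvalue, scalar concentration theorem or distinction between small and large $u$ is needed. Moreover, the subtracted term is a quadratic form in $u$ with trace at most $L^2/g$, and this trace takes the place of the dimension.

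The ingredients have precedents. Subtracting both the observed and the expected square is a device used for martingales by Bercu and Touati [1] and Delyon [5]. For independent variables, Proposition 5 below reduces to the one-step inequality behind [1]. Estimating $\mathrm E[vh^2]$ through $\operatorname{Var}h$ is the approach taken in continuous time by Guillin, Léonard, Wu and Yao [9] and by Gao, Guillin and Wu [7]. Gaussian integration in the presence of a random quadratic form is the method of mixtures; see de la Peña, Klass and Lai [4], and see Catoni and Giulini [2] for a related way of obtaining dimension-free bounds. Our contribution is Proposition 5 for discrete-time chains and its use in this problem. The proof does not rely on any of the cited results.

Section 2 reduces Theorem 1 to a bound on the perturbed matrix, Section 3 proves that bound, and Section 4 notes two extensions.

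## 2. Reduction to an eigenvalue bound.

Fix $N$. After multiplying $f$ and $L$ by the same constant, we may assume that $2NL^2/g=1$. For $u\in\mathbb R^m$, define

$$
v(s)=\langle f(s),u\rangle,\qquad w(s)=v(s)-\frac{v(s)^2+\mathrm E[v^2]}{2g}. \tag{5}
$$

Then $\mathrm Ev=0$ and

$$
\sum_{t=1}^Nw(s_t)=\langle S_N,u\rangle-\tfrac12\langle Qu,u\rangle,
\qquad
Q=\frac1g\sum_{t=1}^N\left(f(s_t)f(s_t)^{\mathsf T}+\mathrm E[ff^{\mathsf T}]\right). \tag{6}
$$

The random matrix $Q$ does not depend on $u$. It is positive semidefinite, and $\operatorname{tr}Q\le2NL^2/g=1$.

We average the exponential of (6) in two ways, over $u$ and over the trajectory. Let $\Phi_r$ be the centered Gaussian measure on $\mathbb R^m$ with covariance matrix $rI$, where $r>0$.

LEMMA 3. *If $Q$ is positive semidefinite and $\operatorname{tr}Q\le1$, then for every $y\in\mathbb R^m$,*

$$
\int e^{\langle y,u\rangle-\langle Qu,u\rangle/2}\,d\Phi_r(u)\ge\exp\left[\frac{r|y|^2}{2(1+r)}-\frac r2\right].
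$$

PROOF. Choose orthonormal coordinates in which $Q=\operatorname{diag}\{q_i\}$. The integral is a product of one-dimensional Gaussian integrals and equals

$$
\prod_{i=1}^m(1+rq_i)^{-1/2}\exp\left[\frac{ry_i^2}{2(1+rq_i)}\right].
$$

Now use $q_i\le1$ in the exponents, and $\prod_i(1+rq_i)\le e^{r\operatorname{tr}Q}\le e^r$ for the remaining factors. □

Let $D=\operatorname{diag}\{e^{w(s)/2}\}$, and define the *perturbed transition matrix* by $A=DPD$. It is self-adjoint and has nonnegative entries.

LEMMA 4. *For every $u\in\mathbb R^m$,*

$$
\mathrm E^{(0)}\exp\sum_{t=1}^Nw(s_t)\le e^{g/2}\|\mu^{(0)}/\mu\|\,\|A\|^{N-1}.
$$

PROOF. Summing over trajectories shows that the left-hand side equals

$$
\bigl(\mu^{(0)}/\mu,\,(PD^2)^N\mathbf 1\bigr)=\bigl(\mu^{(0)}/\mu,\,PDA^{N-1}D\mathbf 1\bigr),
$$

where $\mathbf 1$ is the constant function 1. We have $\|P\|=\|\mathbf 1\|=1$. Also $\|D\|^2\le e^{g/2}$, because $w\le v-v^2/(2g)\le g/2$. The claim follows from the Cauchy–Schwarz inequality. □

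In Section 3 we prove that $\|A\|\le1$ for every $u$. Granting this, integrate the inequality of Lemma 4 with respect to $\Phi_r$. The expectation is a finite sum, so it can be exchanged with the integral. By (6), Lemma 3 applies to each trajectory with $y=S_N$, and we get

$$
\mathrm E^{(0)}\exp\left[\frac{r|S_N|^2}{2(1+r)}\right]\le e^{(g+r)/2}\|\mu^{(0)}/\mu\|.
$$

In the original scale this reads

$$
\mathrm E^{(0)}\exp\left[\frac r{1+r}\cdot\frac{g|S_N|^2}{4NL^2}\right]\le e^{(g+r)/2}\|\mu^{(0)}/\mu\|. \tag{7}
$$

Take $r=1/6$. The exponent on the left becomes $g|S_N|^2/(28NL^2)$, and $e^{(g+r)/2}\le e^{13/12}<3$. Markov's inequality now gives (2). It also gives (4), since on the event in (4) the exponent on the left of (7) is at least $(r+r^2)/2$.

## 3. A bound on the eigenvalues of the perturbed transition matrix.

PROPOSITION 5. *Let $v$ be a real function on $\mathbb S$ with $\mathrm Ev=0$, and define $w$, $D$ and $A$ from it as above. Then $\|A\|\le1$.*

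PROOF. Let $h$ be a real function on $\mathbb S$ and let $c=\mathrm Eh$. Applying the inequality $ab\le ga^2/2+b^2/(2g)$ twice, we obtain at every state

$$
v(h^2-c^2)=(h-c)\,vh+(h-c)\,vc\le g(h-c)^2+\frac{v^2h^2+v^2c^2}{2g}.
$$

Take expectations. Since $\mathrm Ev=0$ and $c^2\le\mathrm E[h^2]$,

$$
\mathrm E[vh^2]\le g\operatorname{Var}h+\frac{\mathrm E[v^2h^2]+\mathrm E[v^2]\,\mathrm E[h^2]}{2g}.
$$

By (5), this says that $\mathrm E[wh^2]\le g\operatorname{Var}h$. Therefore (1) gives

$$
(h,Ph)\le\mathrm E[(1-w)h^2]\le\mathrm E[e^{-w}h^2].
$$

Given any real function $\varphi$, choose $h=e^{w/2}|\varphi|$. Because the entries of $A$ are nonnegative,

$$
|(\varphi,A\varphi)|\le(|\varphi|,A|\varphi|)=(h,Ph)\le\|\varphi\|^2.
$$

As $A$ is self-adjoint, it follows that $\|A\|\le1$. □

This completes the proof of Theorem 1, and hence of Corollary 2.

## 4. Concluding remarks.

We have obtained Kargin's inequality, with a better rate and without the factor $2^{m/2}$, directly from (1). The argument extends in two ways.

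First, the state space need not be finite. Suppose that a Markov kernel on a countable or general state space is reversible with respect to a probability measure $\mu$ and satisfies $(h,Ph)\le\mathrm E[h^2]-g\operatorname{Var}h$ on $L^2(\mu)$ for some $g\in(0,2]$. Suppose also that $\mu^{(0)}$ has a density in $L^2(\mu)$. For bounded measurable $f$, the operators $D$ and $A$ are bounded and self-adjoint, so the proof applies as written, with Tonelli's theorem justifying the exchange of integrals.

Second, $f$ may take values in a separable Hilbert space. Apply (7) to the projection of $f$ on the first $m$ vectors of an orthonormal basis, and let $m\to\infty$ by monotone convergence.
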